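\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\HS}{\R_+^n}
\newcommand{\cHS}{\overline{\R_+^n}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{A barrier proof of the blow-up profile for the heat equation\\
with a nonlinear boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Harada's two theorems on axially symmetric blow-up for the heat equation in a half space with boundary flux $u^q$: the classification of the second order asymptotics, and the logarithmic singularity of the blow-up profile on the boundary. The profile is read off from one explicit pair of barriers. This also gives the exact constant, and it needs no monotonicity near the blow-up point.
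\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $n\geq2$, $q>1$ and $(n-2)q<n$. This paper is concerned with positive solutions of
\begin{equation}\tag{P}
\begin{cases}
 \pa_tu=\Delta u & \text{in }\HS\times(0,T),\\
 \pa_\nu u=u^q & \text{on }\pa\HS\times(0,T),\\
 u(x,0)=u_0(x) & \text{in }\HS.
\end{cases}
\end{equation}
Here $\HS=\{(x',x_n);\,x_n>0\}$, $\pa_\nu=-\pa/\pa x_n$, and $u_0\geq0$ is bounded and continuous on $\cHS$. Solutions are classical for $t>0$, continuous up to $t=0$, and bounded for $t\leq T'$ whenever $T'<T$. We suppose that $T<\infty$ and that $u$ blows up at the origin, that is, $u$ is unbounded in every neighborhood of $(0,T)$. The question is how the blow-up profile
\[
 U(x)=\lim_{t\to T}u(x,t)
\]
behaves near the origin on $\pa\HS$. A function is called axially symmetric if it depends on $x'$ only through $|x'|$.

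The model for this question is the subcritical equation $\pa_tu=\Delta u+u^p$ in $\R^n$. Giga--Kohn \cite{GK} showed that at a blow-up point the solution tends to a nonzero constant in self-similar variables. Filippas--Kohn \cite{FK} and Herrero--Vel\'azquez \cite{HV1} found that the next term is either of order $1/s$ or exponentially small in the rescaled time $s$. In the first case, for $n=1$, the profile is asymptotic to a multiple of $(|\log|x||/|x|^2)^{1/(p-1)}$ \cite{HV2}.

For (P) the constant is replaced by the self-similar profile of Fila--Quittner \cite{FQ}. With $m=\frac1{2(q-1)}$, this is the unique bounded positive solution of
\begin{equation}\label{ode}
 \varphi_0''-\frac\xi2\varphi_0'-m\varphi_0=0\quad(\xi>0),
 \qquad -\varphi_0'(0)=\varphi_0(0)^q.
\end{equation}
For $s\geq s_T=-\log T$ we set
\[
 \varphi(y,s)=e^{-ms}u(e^{-s/2}y,T-e^{-s}),\qquad v(y,s)=\varphi(y,s)-\varphi_0(y_n).
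\]
Chleb\'ik--Fila \cite{CF1,CF2} proved that $v$ is bounded and tends to zero locally uniformly. Starting from this fact, Harada \cite{H1} determined the next term and obtained two-sided bounds for $U$ on the boundary. To state the results, let $\rho(y)=e^{-|y|^2/4}$, let $\|\cdot\|$ be the norm of $L^2_\rho=L^2(\HS,\rho\,dy)$, and put
\[
 B=\varphi_0(0),\qquad I=\varphi_0'',\qquad E(y)=\bigl(|y'|^2-2(n-1)\bigr)I(y_n),
\]
\[
 b=\frac1{2qm^2B^{q+1}}\int_0^\infty I(\xi)^2e^{-\xi^2/4}\,d\xi>0.
\]

\begin{thm}\label{thm1}
Let $u$ be a positive axially symmetric solution of {\rm(P)} which blows up at the origin. Then exactly one of the following holds as $s\to\infty$:
\begin{itemize}
\item[{\rm(I)}] $\|v(s)+bs^{-1}E\|=o(s^{-1})$;
\item[{\rm(II)}] $\|v(s)\|=O(e^{-\gamma s})$ for some $\gamma>0$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm2}
Suppose that {\rm(I)} holds. Then, for some $r>0$, the profile $U$ exists and is finite, positive and continuous on $\HS\cup\{x\in\pa\HS;\,0<|x|<r\}$, and
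\begin{equation}\label{limit}
 \lim_{x'\to0}\left(\frac{|x'|^2}{|\log|x'||}\right)^mU(x',0)=B\left(\frac2b\right)^m.
\end{equation}
Suppose in addition that $x'\cdot\nabla'u_0\leq0$, that is, $u_0$ is nonincreasing in $|x'|$. Then $U$ exists everywhere, $U\in C(\cHS\setminus\{0\})$, and for each $r_0\in(0,1)$ there are $0<c_1<c_2$ with
\begin{equation}\label{twosided}
 c_1\left(\frac{|\log|x'||}{|x'|^2}\right)^m\leq U(x',0)\leq
 c_2\left(\frac{|\log|x'||}{|x'|^2}\right)^m
 \qquad\text{for }0<|x'|\leq r_0.
\end{equation}
The lower bound holds for all $0<|x'|<1$.
\end{thm}

\begin{rem}
Theorem \ref{thm1} and the second half of Theorem \ref{thm2} are Theorems 1.1 and 1.2 of \cite{H1}, where the notation is $\mathcal E=E/\|E\|$ and $\nu_q=b\|E\|$. We have corrected two misprints. The sign in (I) is the one proved in \cite[Proposition 3.3]{H1}. Also, \eqref{twosided} is printed there for all $|x'|<1$, but its right side vanishes at $|x'|=1$, where $U$ is positive.

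Harada returned to the exact form of the profile in \cite{H2}; see also \cite{H3}. We have not had access to the proofs in those two works. We therefore claim no priority for \eqref{limit}, and we compare methods only with \cite{H1}.
\end{rem}

The proof in \cite{H1} constructs the heat kernel of the linearized Robin problem and estimates it globally in time. These bounds, together with estimates of $\nabla'v$ and $\pa_sv$, carry (I) out to $|y'|\sim\sqrt s$. A second rescaling and a series of decay estimates then lead to the profile. Our argument needs none of these steps. Its main tool is an explicit weight $W$ of polynomial growth. The normal derivative of $W$ dominates the nonlinearity, and $e^{-(m+1)s}W$ is a supersolution outside a ball.

We use this weight twice. First, it turns the Gaussian $L^2$ estimate of $v$ into a pointwise one, so that the equation for the neutral mode follows by dominated convergence. Second, we move the center of the self-similar variables to a nearby boundary point $x_0$. At the moment when $|x_0|/\sqrt{T-t}$ equals a large constant, (I) says that $u$ looks from $x_0$ like the one-dimensional self-similar solution with a later blow-up time $T+h$, where $h\sim b|x_0|^2/(2|\log|x_0||)$. The error is a small multiple of $W$, and the defect of $W$ inside the ball can be absorbed by letting $h$ drift slightly. This gives barriers which remain valid up to $t=T$, and hence $U(x_0)\sim Bh^{-m}$.

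Several ingredients are borrowed. The splitting into three modes is due to \cite{FK}, and our treatment of the resulting inequalities is a variant of the ODE lemmas in \cite{FK,MZ1}. The trace estimate for the nonlinear term and the identification of $b$ follow \cite{H1}. Polynomially weighted supremum norms were used for blow-up by Bricmont--Kupiainen \cite{BK}. The idea of recentering and then following a solution with a later blow-up time appears, for the semilinear equation and in Gaussian norms, in Merle--Zaag \cite{MZ2}. What we have not seen elsewhere is the pair of barriers in Proposition \ref{barrier}.

Section \ref{sec2} collects the facts about $\varphi_0$, the linearized operator and the weight. Theorem \ref{thm1} is proved in Section \ref{sec3}. Section \ref{sec4} contains the barriers, and Section \ref{sec5} deduces Theorem \ref{thm2}. Two standard linear estimates are verified in the Appendix.

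%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $u$ is as in Theorem \ref{thm1}. With $\cL=\Delta-\frac y2\cdot\nabla-m$, the function $\varphi$ solves
\begin{equation}\label{resc}
 \pa_s\varphi=\cL\varphi\quad\text{in }\HS,\qquad \pa_\nu\varphi=\varphi^q\quad\text{on }\pa\HS.
\end{equation}
The only result on blow-up that we quote is the first order asymptotics, which is also the starting point of \cite{H1}.

\begin{thm}[\cite{CF1,CF2}]\label{CF}
Let $q>1$ and $(n-2)q<n$, and let $u$ be a positive solution of {\rm(P)} which blows up at the origin. Then $\varphi$ is bounded on $\cHS\times[s_T,\infty)$, and $\varphi(y,s)\to\varphi_0(y_n)$ locally uniformly in $\cHS$ as $s\to\infty$.
\end{thm}

By parabolic regularity for (P), the functions $\nabla\varphi$, $\nabla^2\varphi$ and $\pa_s\varphi/(1+|y|)$ are bounded on each compact time interval in $(s_T,\infty)$. This justifies the integrations by parts below. We fix
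\[
 M=\sup\varphi\geq B,\qquad K=qM^{q-1}+1.
\]
If two functions with values in $[0,M]$ satisfy the boundary condition in \eqref{resc}, then by the mean value theorem their difference $w$ satisfies
\begin{equation}\label{V}
 \pa_\nu w=Vw\quad\text{on }\pa\HS,\qquad 0\leq V(y',s)<K.
\end{equation}

\subsection{Self-similar solutions}

For $\xi\geq0$ and $\theta>0$ define
\[
 \Psi(\xi,\theta)=\frac2{\Gamma(m)}\left(\frac{\Gamma(m+\frac12)}{\Gamma(m)}\right)^{2m}
 \int_0^\infty r^{2m-1}e^{-r\xi-r^2\theta}\,dr.
\]
Then $\Psi_\theta=-\Psi_{\xi\xi}$ and $\Psi(\xi,\theta)=\theta^{-m}\Psi(\xi/\sqrt\theta,1)$. Evaluating the integrals at $\xi=0$ and using $mq=m+\frac12$, we get $-\Psi_\xi(0,\theta)=\Psi(0,\theta)^q$. The scaling relation gives $\frac\xi2\Psi_\xi+m\Psi=-\theta\Psi_\theta$. Hence, for any positive $C^1$ function $\theta(s)$, the function $\Psi=\Psi(y_n,\theta(s))$ satisfies
\begin{equation}\label{Psi}
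 (\pa_s-\cL)\Psi=(\theta'+1-\theta)\Psi_\theta\quad\text{in }\HS,
 \qquad \pa_\nu\Psi=\Psi^q\quad\text{on }\pa\HS.
\end{equation}
In particular $\Psi(\cdot,1)$ solves \eqref{ode}, so it equals $\varphi_0$. Consequently
\begin{equation}\label{Psi2}
 \Psi(0,\theta)=B\theta^{-m},\qquad -\Psi_\theta(\xi,\theta)=\theta^{-m-1}I(\xi/\sqrt\theta),\qquad I(0)=mB.
\end{equation}
The integral shows that $I$ is positive and decreasing with bounded derivatives. It also shows that $0<\Psi\leq B$ and that $\Psi_{\theta\theta}$ is bounded for $\theta\geq1$. Finally, we take $\theta$ constant in \eqref{Psi} and differentiate at $\theta=1$ to obtain
\begin{equation}\label{eigen}
 \cL I=I,\qquad \pa_\nu I=qB^{q-1}I.
\end{equation}
It follows that $\cL E=0$ and $\pa_\nu E=qB^{q-1}E$.

\subsection{The linearized operator}

Let $(\cdot,\cdot)$ be the inner product of $L^2_\rho$, and let $H^1_\rho$ be the space with norm $\|w\|_1^2=\|w\|^2+\|\nabla w\|^2$. Put
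\[
 Q(w,\phi)=(\nabla w,\nabla\phi)+m(w,\phi)-qB^{q-1}\int_{\pa\HS}w\phi\,\rho\,dy',\qquad Q(w)=Q(w,w).
\]
By \eqref{eigen} and Green's formula,
\begin{equation}\label{Q}
 Q(I,\phi)=-(I,\phi),\qquad Q(E,\phi)=0\qquad\text{for }\phi\in H^1_\rho.
\end{equation}

\begin{lem}\label{gap}
Let $\lambda=\min\{m,\frac12\}$. If $w\in H^1_\rho$ is axially symmetric and orthogonal to $I$ and $E$, then $\lambda\|w\|^2\leq Q(w)$ and $\|w\|_1^2\leq CQ(w)$.
\end{lem}

\begin{proof}
Consider first the same form and norm on the half line. Let $h$ be orthogonal to $I$ and put $c=h(0)/I(0)$. Since $h-cI$ vanishes at the boundary,
\[
 Q(h)\geq Q(h)-c^2\|I\|^2=Q(h-cI)\geq m\|h-cI\|^2\geq m\|h\|^2.
\]
Now write $w=g(y')I(y_n)+h(y)$, where $h(y',\cdot)$ is orthogonal to $I$ for almost every $y'$. The two terms are orthogonal both in $L^2_\rho$ and for $Q$, and the inequality above gives $Q(h)\geq m\|h\|^2$. The function $g$ is radial and orthogonal to $1$ and $|y'|^2$, hence to all polynomials of degree at most two. Its Hermite expansion gives $\int|\nabla'g|^2\rho\,dy'\geq\frac32\int g^2\rho\,dy'$. Therefore
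\[
 Q(gI)=\|I\nabla'g\|^2-\|gI\|^2\geq\tfrac12\|gI\|^2.
\]
This proves the first inequality. The second follows, because $\|w\|_1^2\leq2Q(w)+C\|w\|^2$ by Lemma \ref{trace}.
\end{proof}

\subsection{A weight and a comparison argument}

We set
\[
 W_j(y)=(1+|y|^2)^j\bigl(1+e^{-2Ky_n}\bigr),\qquad k=2K^2+3,\qquad W=W_{k+1}.
\]

\begin{lem}\label{weight}
There is $R>0$ such that, for $j=k$ and $j=k+1$,
\[
 \pa_\nu W_j=KW_j\quad\text{on }\pa\HS,\qquad (\cL+m+1)W_j\leq0\quad\text{for }|y|\geq R.
\]
Moreover, there is $C_1>0$ such that
\begin{equation}\label{defect}
 (\cL+m+1)W\leq C_1I(y_n)\quad\text{in }\HS.
\end{equation}
\end{lem}

\begin{proof}
The boundary identity is immediate. With $\chi=1+e^{-2Ky_n}$ we have, as $|y|\to\infty$,
\[
 \frac{(\cL+m+1)W_j}{W_j}=1-j+\frac{\chi''}{\chi}-\frac{y_n\chi'}{2\chi}+O(|y|^{-1})
 \leq2+2K^2-j+O(|y|^{-1}),
\]
which is negative for large $|y|$. Since $I$ is positive and continuous, \eqref{defect} follows.
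\end{proof}

\begin{lem}\label{comp}
Let $\Omega$ be relatively open in $\cHS$. Let $w$ be continuous and bounded above on $\overline\Omega\times[s_0,\infty)$, and of class $C^{2,1}$ on $\Omega\times(s_0,\infty)$. Suppose that
\[
 \pa_sw\leq\cL w\quad\text{in }\Omega\cap\HS,\qquad
 \pa_\nu w\leq Vw\quad\text{on }\Omega\cap\pa\HS,
\]
where $V<K$. If $w\leq0$ for $s=s_0$ and for $y\in\overline\Omega\setminus\Omega$, then $w\leq0$.
\end{lem}

\begin{proof}
By \eqref{defect} there is $\mu>0$ with $\cL W<\mu W$. Let $\delta>0$ and $\bar w=\delta e^{\mu s}W$. Then $w<\bar w$ for $s=s_0$, on $\overline\Omega\setminus\Omega$, and for large $|y|$. If $w<\bar w$ fails somewhere, there is a first point of contact, and it lies in $\Omega$. If it is an interior point, then $(\pa_s-\cL)(w-\bar w)\geq0$ there, contrary to the choice of $\mu$. If it lies on $\pa\HS$, then $0\leq\pa_\nu(w-\bar w)\leq(V-K)\bar w<0$. Hence $w<\bar w$, and we let $\delta\to0$.
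\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dynamics near the self-similar solution}\label{sec3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The function $v$ satisfies $\pa_sv=\cL v$ in $\HS$ and $\pa_\nu v=qB^{q-1}v+f(v)$ on $\pa\HS$, where
\[
 f(v)=(B+v)^q-B^q-qB^{q-1}v,\qquad |f(v)|\leq Cv^2\quad(-B\leq v\leq M).
\]
Thus
\begin{equation}\label{weak}
 (\pa_sv,\phi)=-Q(v,\phi)+\int_{\pa\HS}f(v)\phi\,\rho\,dy'\qquad\text{for }\phi\in H^1_\rho.
\end{equation}
We split $v=v_{\sf u}+v_{\sf n}+v_{\sf s}$, where $v_{\sf u}$ is a multiple of $I$, $v_{\sf n}=a(s)E$, and $v_{\sf s}$ is orthogonal to $I$ and $E$. Note that $(I,E)=0$, and that $\|v(s)\|\to0$ by Theorem \ref{CF}.

\begin{pro}\label{dich}
Either {\rm(II)} holds, or there is a positive $C^1$ function $N(s)$, defined for large $s$, such that
\begin{equation}\label{neutral}
 N'\geq-N,\qquad \|v_{\sf n}\|=(1+o(1))N,\qquad \|v-v_{\sf n}\|=o(N).
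\end{equation}
\end{pro}

\begin{proof}
Put $X=\|v_{\sf u}\|^2$, $Y=\|v_{\sf n}\|^2$, $Z=\|v_{\sf s}\|^2$, $D=Q(v_{\sf s})$ and $S=X+Y+D$. By Lemma \ref{gap}, $D\geq\lambda Z$, and each of the three components $\phi$ of $v$ satisfies $\|\phi\|_1^2\leq CS$. By Theorem \ref{CF}, $\omega(s)=\sup_y|v(y,s)|/(1+|y|)$ tends to zero. So Lemma \ref{trace} gives
\[
 \int_{\pa\HS}|f(v)\phi|\,\rho\,dy'\leq C\omega\int_{\pa\HS}(1+|y'|)|v\phi|\,\rho\,dy'
 \leq C\omega\|v\|_1\|\phi\|_1=o(S).
\]
From \eqref{weak} and \eqref{Q} we obtain
\[
 X'=2X+o(S),\qquad Y'=o(S),\qquad Z'=-2D+o(S).
\]

Fix $\delta\in(0,1]$ and put $F=X-\delta(Y+Z)$. For large $s$,
\[
 F'=2X+2\delta D+o(S)\geq X-\delta Y\geq F.
\]
Since $F$ is bounded, it must be nonpositive for large $s$. Hence $X=o(Y+Z)$ and $S\leq C(Y+D)$. Now fix also $\gamma\in(0,\lambda]$. For large $s$,
\[
 (\delta Y-Z)'=2D+o(Y+D)\geq D-\gamma\delta Y\geq-\gamma(\delta Y-Z).
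\]
In other words,
\begin{equation}\label{mono}
 e^{\gamma s}(\delta Y-Z)\ \text{ is eventually nondecreasing.}
\end{equation}

Suppose that $Y\leq Z$ for all large $s$. Then eventually $S\leq CD$, so that $Z'\leq-D\leq-\lambda Z$. Since $\|v\|^2\leq CZ$, this gives (II).

Otherwise $Y>Z$ at arbitrarily large times. By \eqref{mono} with $(\delta,\gamma)=(1,\lambda/2)$, the function $e^{\lambda s/2}(Y-Z)$ is eventually positive and nondecreasing. Thus $N=\sqrt{Y-Z}$ satisfies $N'\geq-N$, and $Y\geq ce^{-\lambda s/2}$ with $c>0$. Using \eqref{mono} with $\gamma=\lambda$, we get
\[
 Z\leq\delta Y+C_\delta e^{-\lambda s}=(\delta+o(1))Y
\]
for every $\delta\in(0,1]$. Therefore $X+Z=o(Y)$, which proves \eqref{neutral}.
\end{proof}

\subsection{Case (I)}

In the second alternative we obtain (I) in a pointwise form.

\begin{pro}\label{point}
If \eqref{neutral} holds, then
\begin{equation}\label{expansion}
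 \lim_{s\to\infty}\ \sup_{y\in\cHS}\frac{|s\,v(y,s)+bE(y)|}{W(y)}=0.
\end{equation}
\end{pro}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Since $W\in L^2_\rho$, \eqref{expansion} implies (I). So (I) or (II) holds by Propositions \ref{dich} and \ref{point}. They exclude each other because $bE\neq0$. In particular, \eqref{expansion} holds whenever (I) does.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{point}}]
By \eqref{neutral}, for large $s$ we have $a(s)\neq0$ and $\|v(\tau)\|\leq C|a(s)|$ for $s-1\leq\tau\leq s$. Since $v$ satisfies \eqref{V}, Lemma \ref{local} shows that the functions $v(s)/a(s)$ are bounded and equicontinuous on compact sets. They converge to $E$ in $L^2_\rho$, and hence locally uniformly in $\cHS$.

We apply Lemma \ref{comp} in $\Omega=\{|y|>R\}$ to
\[
 w=\pm v-AN(s)W_k.
\]
The differential inequalities follow from Lemma \ref{weight}, \eqref{V} and $N'\geq-N$. Fix a large $s_0$. For a large constant $A$ we have $w\leq0$ at $s=s_0$, since $v$ is bounded. We also have $w\leq0$ for $|y|\leq R$ and $s\geq s_0$, by the local convergence. Hence
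\begin{equation}\label{dom}
 |v(y,s)|\leq C|a(s)|W_k(y)\qquad\text{for }y\in\cHS,\ s\geq s_0.
\end{equation}
As $W_k/W$ and $E/W$ vanish at infinity, the local convergence improves to
\[
 \sup_y\frac{|v(y,s)/a(s)-E(y)|}{W(y)}\to0.
\]

It remains to show that $sa(s)\to-b$. Take $\phi=E$ in \eqref{weak}. By \eqref{dom} and dominated convergence,
\[
 \frac{a'}{a^2}=\frac1{\|E\|^2}\int_{\pa\HS}\frac{f(v)}{a^2}E\rho\,dy'
 \ \longrightarrow\ \frac{q(q-1)B^{q-2}}{2\|E\|^2}\int_{\pa\HS}E^3\rho\,dy'=\frac1b.
\]
The last equality uses $I(0)=mB$ and the identity $\int H^3\rho\,dy'=8\int H^2\rho\,dy'$ for $H=\sum_{i<n}(y_i^2-2)$. Indeed, under the normalized Gaussian weight the summands of $H$ are independent, with first three moments $0$, $8$ and $64$. Thus $(1/a)'\to-1/b$, and $sa(s)\to-b$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimate up to the blow-up time}\label{sec4}
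%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By \eqref{Psi}, the function $\Psi(y_n,1+\eps e^s)$ solves \eqref{resc}. In the original variables it is the self-similar solution with its blow-up time delayed by $\eps$. The next proposition shows that an initial error much smaller than $\eps W$ changes this delay only by a small fraction.

\begin{pro}\label{barrier}
Let $c_0=3^{-m-1}/C_1$ and $\eps,\delta\in(0,1)$. Let $\psi$ be a solution of \eqref{resc} for $s\geq0$ such that $0\leq\psi\leq M$ and
\begin{equation}\label{init}
 |\psi(y,0)-\Psi(y_n,1+\eps)|\leq c_0\delta\eps W(y)\qquad\text{for }y\in\cHS.
\end{equation}
Put $P(y,s)=c_0\delta\eps e^{-(m+1)s}W(y)$. Then for all $y\in\cHS$ and $s\geq0$,
\[
 \Psi\bigl(y_n,1+(1+\delta)\eps e^s\bigr)-P\ \leq\ \psi\ \leq\ \Psi\bigl(y_n,1+(1-\delta)\eps e^s\bigr)+P.
\]
\end{pro}

\begin{proof}
Define
\[
 \theta_\pm(s)=1+\eps e^s\mp\delta\eps(e^s-1),\qquad
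 w_\pm=\pm\bigl(\psi-\Psi(y_n,\theta_\pm(s))\bigr)-P.
\]
Then $\theta_\pm'+1-\theta_\pm=\mp\delta\eps$ and $1\leq\theta_\pm\leq3e^s$. Since $I$ is decreasing, \eqref{Psi2} gives
\[
 -\Psi_\theta(y_n,\theta_\pm)\geq3^{-m-1}e^{-(m+1)s}I(y_n).
\]
Therefore, by \eqref{Psi} and \eqref{defect},
\begin{align*}
 (\pa_s-\cL)w_\pm&=\delta\eps\,\Psi_\theta(y_n,\theta_\pm)+c_0\delta\eps e^{-(m+1)s}(\cL+m+1)W\\
 &\leq\delta\eps e^{-(m+1)s}\bigl(c_0C_1-3^{-m-1}\bigr)I(y_n)=0.
\end{align*}
On the boundary, \eqref{V} and Lemma \ref{weight} give
\[
 \pa_\nu w_\pm=V_\pm(w_\pm+P)-KP\leq V_\pm w_\pm
\]
with $V_\pm<K$. The functions $w_\pm$ are bounded above, and they are nonpositive at $s=0$ by \eqref{init}. So $w_\pm\leq0$ by Lemma \ref{comp}. The assertion follows because $\Psi$ decreases in $\theta$, $\theta_+\geq1+(1-\delta)\eps e^s$ and $\theta_-\leq1+(1+\delta)\eps e^s$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
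\section{Spatial singularity of the blow-up profile}\label{sec5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we assume (I), so that \eqref{expansion} holds. Theorem \ref{thm2} is a consequence of the following estimate.

\begin{pro}\label{key}
For each $\delta\in(0,1)$ there are $L\geq1$ and $r\in(0,1)$ with the following property. Let $x_0\in\pa\HS$ with $0<|x_0|<r$, and put
\[
 \sigma=2\log\frac L{|x_0|},\qquad h=\frac{b|x_0|^2}\sigma.
\]
Then for $0<\tau\leq e^{-\sigma}$,
\[
 \frac B{(\tau+(1+\delta)h)^m}-2c_0e^{(m+1)\sigma}\tau\ \leq\ u(x_0,T-\tau)\ \leq\
 \frac B{(\tau+(1-\delta)h)^m}+2c_0e^{(m+1)\sigma}\tau.
\]
\end{pro}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Take $r$ from Proposition \ref{key} with $\delta=\frac12$. For $\tau\geq e^{-\sigma}$ we have $u(x_0,T-\tau)\leq Me^{m\sigma}$. Together with the proposition, this shows that $u$ is bounded up to time $T$ on compact subsets of $\{x\in\pa\HS;\,0<|x|<r\}$.

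Next we show that such bounds give the existence of $U$. Let $G$ be the heat kernel of $\R^n$ and $\tilde u_0$ the even extension of $u_0$. The representation formula for the Neumann problem reads
\[
 u(x,t)=(G(\cdot,t)*\tilde u_0)(x)+2\int_0^t\!\int_{\pa\HS}G(x-\zeta,\tau)\,u(\zeta,t-\tau)^q\,d\zeta\,d\tau.
\]
Let $x_*\in\cHS$ and $d>0$, and suppose that $u$ is bounded up to time $T$ on the possibly empty set $\{\zeta\in\pa\HS;\,|\zeta-x_*|<2d\}$. Elsewhere we use $u(\zeta,t-\tau)\leq M\tau^{-m}$. For $|x-x_*|<d$ and $0<\tau<t\leq T$, the inner integral is continuous and is at most
\[
 C\tau^{-1/2}\bigl(1+\tau^{-mq}e^{-d^2/(8\tau)}\bigr)\leq C'\tau^{-1/2}.
\]
By dominated convergence, $u$ extends continuously to $t=T$ near $x_*$, and the formula shows that the extension is positive. Thus $U$ is finite, positive and continuous on the set stated in the theorem.

We now let $\tau\to0$ in Proposition \ref{key}. For every $\delta\in(0,1)$ and all small $x_0\neq0$ on the boundary,
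\[
 B(1+\delta)^{-m}\leq h^mU(x_0)\leq B(1-\delta)^{-m}.
\]
Since $\sigma/|\log|x_0||\to2$ as $x_0\to0$, this proves \eqref{limit}.

Finally, suppose that $u_0$ is nonincreasing in $|x'|$. The usual reflection argument shows that this property persists. Let $\ell>0$ and $e_1=(1,0,\dots,0)$, and put
\[
 \psi(y,s)=e^{-ms}u(\ell e_1+e^{-s/2}y,T-e^{-s}),\qquad w(y,s)=\psi(y,s)-\psi(y-2y_1e_1,s).
\]
Then $\pa_sw=\cL w$, \eqref{V} holds, $w=0$ for $y_1=0$, and $w(y,s_T)\leq0$ for $y_1>0$. Lemma \ref{comp} gives $w\leq0$ for $y_1>0$. As $\ell$ is arbitrary, $u$ is nonincreasing in $|x'|$. Hence $u$ is bounded up to time $T$ on $\{x\in\pa\HS;\,|x|\geq d\}$ for every $d>0$. By the argument above, $U$ is positive and continuous on $\cHS\setminus\{0\}$, while $U(0)=\infty$ by Theorem \ref{CF}. Together with \eqref{limit}, this gives \eqref{twosided} and the lower bound for all $0<|x'|<1$.
\end{proof}

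\subsection{Proof of Proposition \ref{key}}

Let $L\geq1$, to be chosen below, and put
\[
 y_0=e^{\sigma/2}x_0,\qquad \eps=\frac{bL^2}\sigma,\qquad\text{so that}\quad |y_0|=L,\quad h=\eps e^{-\sigma}.
\]
For small $|x_0|$ we have $\sigma>s_T$ and $\eps\in(0,1)$. We rescale around $x_0$ by setting
\[
 \psi(y,s)=e^{-m(\sigma+s)}u\bigl(x_0+e^{-(\sigma+s)/2}y,\ T-e^{-(\sigma+s)}\bigr)\qquad(s\geq0).
\]
This function solves \eqref{resc}, takes values in $[0,M]$, and satisfies $\psi(y,0)=\varphi(y+y_0,\sigma)$.

We check \eqref{init}. Since $y_0\in\pa\HS$ and $W(y+y_0)\leq C_LW(y)$, the expansion \eqref{expansion} gives
\[
 \psi(y,0)=\varphi_0(y_n)-\frac\eps{L^2}E(y+y_0)+o(\eps)W(y)
\]
as $x_0\to0$ with $L$ fixed, uniformly in $y$. Moreover
\[
 |E(y+y_0)-L^2I(y_n)|=\bigl|2y_0\cdot y+|y'|^2-2(n-1)\bigr|\,I(y_n)\leq C_2LW(y),
\]
where $C_2$ does not depend on $L$. Taylor's formula gives $\Psi(y_n,1+\eps)=\varphi_0(y_n)-\eps I(y_n)+O(\eps^2)$, uniformly in $y_n$. Combining these three relations, we find
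\[
 |\psi(y,0)-\Psi(y_n,1+\eps)|\leq\left(\frac{C_2}L+o(1)\right)\eps W(y).
\]
We fix $L\geq1$ with $C_2/L<c_0\delta$. Then \eqref{init} holds for all sufficiently small $|x_0|$.

Now we evaluate the conclusion of Proposition \ref{barrier} at $y=0$ and multiply it by $\tau^{-m}$, where $\tau=e^{-(\sigma+s)}$. The middle term becomes $u(x_0,T-\tau)$. By \eqref{Psi2} and $W(0)=2$, the other terms are
\[
 \tau^{-m}\Psi\bigl(0,1+(1\pm\delta)\eps e^s\bigr)=B\bigl(\tau+(1\pm\delta)h\bigr)^{-m},\qquad
 \tau^{-m}P(0,s)=2c_0\delta\eps\,e^{(m+1)\sigma}\tau.
\]
Since $\delta\eps<1$, the proposition follows. \qed

\begin{rem}
Proposition \ref{key} also gives, on the boundary, the intermediate limit whose existence is left open in the introduction of \cite{H1}. Let $z\in\pa\HS\setminus\{0\}$ and $x_0=z\sqrt{\tau|\log\tau|}$. Then $e^\sigma\tau\to0$ and $h/\tau\to b|z|^2$ as $\tau\to0$. Since $\delta$ is arbitrary,
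\[
 \lim_{\tau\to0}\tau^m\,u\bigl(z\sqrt{\tau|\log\tau|},\,T-\tau\bigr)=B\bigl(1+b|z|^2\bigr)^{-m}.
\]
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Appendix}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Weighted trace inequalities}

\begin{lem}\label{trace}
For $w\in H^1_\rho$,
\[
 \int_{\pa\HS}w^2\rho\,dy'\leq C\|w\|\,\|w\|_1,\qquad
 \int_{\pa\HS}(1+|y'|)w^2\rho\,dy'\leq C\|w\|_1^2.
\]
\end{lem}

\begin{proof}
By density we may take $w\in C_c^\infty(\cHS)$. Since $\nabla\rho=-\frac y2\rho$ and $y$ is tangent to the boundary, integration by parts gives
\[
 \bigl\||y|w\bigr\|^2=2n\|w\|^2+4(w,y\cdot\nabla w).
\]
Hence $\||y|w\|\leq C\|w\|_1$. For $g=1$ and for $g=1+|y'|$ we then have
\[
 \int_{\pa\HS}gw^2\rho\,dy'=-\int_{\HS}g\,\pa_n(w^2\rho)\,dy
 =\Bigl(gw,\ \frac{y_n}2w-2\pa_nw\Bigr)\leq C\|gw\|\,\|w\|_1,
\]
which gives both inequalities.
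\end{proof}

\subsection{A local estimate}

We use the interior De Giorgi--Nash--Moser estimate \cite[Chapter III, \S\S8 and 10]{LSU} in the following form. Let $w$ be a weak solution of
\[
 \pa_sw=\operatorname{div}(\nabla w+\beta_1w)+\beta_2\cdot\nabla w+cw
 \qquad\text{in }\{|y|<2R\}\times(s-1,s],
\]
with bounded measurable coefficients. Then the $C^\alpha$ norm of $w(s)$ on $\{|y|\leq R\}$ is at most $C$ times the $L^2$ norm of $w$ on the cylinder. The constants $\alpha\in(0,1)$ and $C$ depend only on $n$, $R$ and the bounds for the coefficients.

\begin{lem}\label{local}
Let $w$ be a bounded classical solution of $\pa_sw=\cL w$ in $\HS$ and $\pa_\nu w=Vw$ on $\pa\HS$ during the time interval $[s-1,s]$, with $|V|\leq K$. For each $R>0$ there are $\alpha\in(0,1)$ and $C$, depending only on $n$, $m$, $K$ and $R$, such that
\[
 \|w(s)\|_{C^\alpha(\{|y|\leq R\}\cap\cHS)}\leq C\sup_{s-1\leq\tau\leq s}\|w(\tau)\|.
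\]
\end{lem}

\begin{proof}
Extend $w$ evenly in $y_n$ and put $\beta=(0,\dots,0,\operatorname{sgn}(y_n)V(y',s))$. By the boundary condition, the normal component of $\nabla w+\beta w$ vanishes on both sides of $\{y_n=0\}$. Hence
\[
 \pa_sw=\operatorname{div}(\nabla w+\beta w)-\Bigl(\beta+\frac y2\Bigr)\cdot\nabla w-mw
\]
holds weakly in $\R^n$, and the interior estimate applies.
\end{proof}

\end{document}
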